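\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\Os}{\mathcal O_*}
\newcommand{\PP}{\mathsf P}

\begin{document}
\title{Orthogonal polynomials for periodically modulated measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study orthogonal polynomials for a slowly varying analytic weight multiplied by an arbitrary periodic measure, such as a union of lattices, when the zeros have one band. Each point where the number of zeros per period passes an integer $k$ makes the recurrence coefficients oscillate. We express the amplitude and phase in terms of the Verblunsky coefficients of the periodic measure. We also find the bulk limit of the Christoffel--Darboux kernel and, for exponential weights, the asymptotics of the Hankel determinant including the constant. As an application we prove, with exact constants, the growth conjectured by Smet and Van Assche for generalized Meixner polynomials on a bi-lattice.
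\end{abstract}

\begin{description}
\item[2020 Mathematics Subject Classification] 42C05, 33C47, 41A60, 60B20, 34M55.
\item[Keywords] Recurrence coefficients, periodic measures, Verblunsky coefficients, Hankel determinants, universality.
\end{description}

\section{Introduction}
The monic orthogonal polynomials for a positive measure $\mu$ on the real line obey a recurrence
\[ xP_n(x)=P_{n+1}(x)+b_nP_n(x)+a_n^2P_{n-1}(x). \]
For the classical families the coefficients depend smoothly on $n$. The Charlier weights $a^k/k!$ on $\mathbb N=\{0,1,2,\ldots\}$, for example, give $a_n^2=na$ and $b_n=n+a$. This is typical: if the zeros of $P_n$ have a single band $[B-2A,B+2A]$, then $a_n\approx A$, $b_n\approx B$, and the Christoffel--Darboux kernel is locally a sine kernel. General theorems of this kind are known for continuous weights \cite{DKMVZ} and for discrete weights \cite{BKMM,BL}. They all concern measures which, seen from close by, are Lebesgue measure or one lattice with equal masses.

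Smet and Van Assche \cite{SVA} left this setting when they placed generalized Charlier and Meixner weights on the bi-lattice $\mathbb N\cup(\mathbb N+1-\beta)$. The recurrence coefficients then solve discrete Painlev\'e equations, and continuous ones as well \cite{Clarkson,FVA1}. Their computations showed oscillations like those for a measure on two intervals. For the generalized Meixner weight they conjectured that $a_n^2/n^{3/2}$ and $b_n/n$ are bounded and oscillatory.

We will explain these oscillations by a theory which needs no Painlev\'e equation and applies to every periodic structure. Let $d\mu=w\,d\omega$, where $w$ is analytic and $\omega$ is any measure of period one, be it discrete, absolutely continuous or singular continuous. Wrapped around the unit circle, $\omega$ has Verblunsky coefficients $\alpha_0,\alpha_1,\ldots$. Let $\rho(x)$ be the equilibrium density, that is, the number of zeros per period near $x$. We call $x_j=B+2A\cos\eta_j$ a \emph{resonance} if it lies inside the band and $\rho(x_j)$ is an integer $k_j$. In Theorem \ref{thm:rec} we show that
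\[ a_n=A+\sum_j\mathcal A_j\cos\Theta_j+\mathcal O(1),\qquad
b_n=B+2\sum_j\mathcal A_j\cos(\Theta_j+\eta_j)+\mathcal O(1), \]
with explicit phases $\Theta_j$ and with
\[ \mathcal A_j=\frac1{2\pi}\left(\frac{-\log(1-|\alpha_{k_j-1}|^2)}{|\rho'(x_j)|}\right)^{1/2}, \]
which is of order $\sqrt A$ unless $\alpha_{k_j-1}=0$. Theorem \ref{thm:ker} gives the kernel that replaces the sine kernel. It is built from the orthogonal polynomial of degree $\lfloor\rho\rfloor$ on the circle.

Section 2 contains these two theorems, under four assumptions on $\mu$. In Section 3.1 we verify the assumptions for the weights $e^{-nV(x/n)}$. In Section 3.2 we prove a strong Szeg\H o theorem for them (Theorem \ref{thm:hankel}): the logarithm of the Hankel determinant changes by a multiple of $n$, a multiple of $\log n$ and a constant, all explicit. In Section 4.1 we verify the assumptions for fixed weights of hypergeometric type on a union of any number of lattices, and in Section 4.2 we return to the bi-lattice.

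Several ingredients are borrowed. We use the matrix of Fokas, Its and Kitaev \cite{FIK}, the steepest descent method \cite{DZ,DKMVZ}, the treatment of saturated regions in \cite{BKMM}, and the parabolic cylinder model of Its \cite{Its}. The new step is to factor the problem by the Schur algorithm of $\omega$, using one more step of the algorithm each time $\rho$ passes an integer. Orthogonal polynomials on the circle were used for canonical systems with a periodic spectral measure by Makarov and Poltoratski \cite{MP}, see also \cite{PZ}, and our limit kernel is the de Branges kernel of that theory. For constant density on the circle, the piecewise linear free energy of Section 3.2 is exact, by a theorem of Rains \cite{Rains}. A piecewise linear surface tension also governs the periodically weighted partitions of Nekrasov and Okounkov \cite{NO}. Microscopic deformations of the weight near a single point are treated in \cite{CACSS}. We know of no earlier result on the recurrence coefficients, kernel or Hankel determinant for a general periodic measure and a non-constant density.

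\section{A periodic measure}
We write $X^\#(z)=\overline{X(\bar z)}$ (entrywise), $e_1,e_2$ for the unit column vectors, and
\begin{gather*}
\sigma_1=\mat0110,\quad \sigma_3=\mat100{-1},\quad J=\mat01{-1}0,\quad
T_+(x)=\mat1x01,\\ T_-(x)=\mat10x1,\qquad C(\alpha)=(1-|\alpha|^2)^{-1/2}\mat1{-\alpha}{-\bar\alpha}1 .
\end{gather*}
The letter $c$ stands for small positive constants.

\subsection{One period}
Let $\omega$ be a positive measure of period one with $\omega([0,1))=1$, and let $p\le\infty$ be the number of points of its support in $[0,1)$. Put $\xi=e^{2\pi iz}$ and $\xi^{1/2}=e^{\pi iz}$, so that $\omega$ becomes a probability measure on the circle $|\xi|=1$. We recall some facts from \cite[Chapters 1--3]{Simon}. The orthonormal polynomials $\varphi_k=\kappa_k\xi^k+\cdots$, $0\le k<p$, and their reversals $\varphi_k^*=\xi^k\overline{\varphi_k(1/\bar\xi)}$ satisfy
\begin{equation}\label{szego}
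(1-|\alpha_k|^2)^{1/2}\varphi_{k+1}=\xi\varphi_k-\bar\alpha_k\varphi_k^*,\qquad
\ell_k:=\log\kappa_k^{-2}=\sum_{l<k}\log(1-|\alpha_l|^2).
\end{equation}
Let
\begin{equation}\label{F}
F=\int_{[0,1)}\frac{e^{2\pi ix}+\xi}{e^{2\pi ix}-\xi}\,d\omega(x)=\frac1{\pi i}\lim_{X\to\infty}\int_{-X}^X\frac{d\omega(x)}{x-z}.
\end{equation}
The Schur functions, given by $\xi f_0=(F-1)/(F+1)$ and $\xi f_{k+1}=(f_k-\alpha_k)/(1-\bar\alpha_kf_k)$, are holomorphic and bounded by one for $|\xi|<1$, and $f_k(0)=\alpha_k$ (Geronimus' theorem). If $p<\infty$ and the atoms are $\tau_1,\ldots,\tau_p$ modulo one, then $f_{p-1}$ is the constant
\begin{equation}\label{last}
\alpha_{p-1}=(-1)^{p-1}e^{-2\pi i(\tau_1+\cdots+\tau_p)} .
\end{equation}
Put $U=T_+(F/2)$, $W_{-1/2}=T_+(-1/2)U$, $W_0=T_-(1)W_{-1/2}$ and
\begin{align*}
W_{k-1/2}&=T_+(-\alpha_{k-1}\xi^k)W_{k-1},&&1\le k\le p,\\
W_k&=\xi^{k\sigma_3/2}C(\alpha_{k-1})\xi^{-k\sigma_3/2}W_{k-1},&&1\le k<p.
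\end{align*}
Each of these matrices is $U$ multiplied on the left by an entire matrix of determinant one.

\begin{lemma}\label{lem:W}
For integers $0\le k<p$ we have $W_ke_1=(\varphi_k^*,\xi^{-k}\varphi_k)^T$ and $W_k^\#=\sigma_1W_k\sigma_3$. For $|\xi|<1$,
\[ W_k=\mat{\kappa_k+\mathcal O(\xi)}{\mathcal O(\xi^{k+1})}{\mathcal O(\xi^{-k})}{\kappa_k^{-1}+\mathcal O(\xi)}, \]
with constants of size $\mathcal O(1/(1-|\xi|))$. The same estimate holds for $W_{k+1/2}$, whose upper right entry is $\mathcal O(\xi^{k+2})$, and is zero if $k=p-1$.
\end{lemma}
\begin{proof}
The first column follows from \eqref{szego}. The symmetry follows by induction from $F^\#=-F$ and $\overline{C(\alpha)}=\sigma_1C(\alpha)\sigma_1$. By the Schur algorithm, the second column of $W_k$ is $g_k(\xi^{k+1}f_k,1)^T$, where $g_0=(F+1)/2$ and $g_{k+1}=g_k(1-\bar\alpha_kf_k)(1-|\alpha_k|^2)^{-1/2}$. Hence $g_k(0)=\kappa_k^{-1}$ and $g_k=\mathcal O(1/(1-|\xi|))$. The upper right entry of $W_{k+1/2}$ is $g_k\xi^{k+1}(f_k-\alpha_k)$.
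\end{proof}

\subsection{A slowly varying weight}
For each $n$ we are given a measure $\mu$ with finite moments, which may depend on $n$, and real numbers $A,B$ with $A\to\infty$. Put $x_\pm=B\pm2A$ and
\[ s=(z-B)/A=\zeta+\zeta^{-1}=2\cos\eta,\qquad |\zeta|\ge1 . \]
Regions are described in the $s$-plane, while primes denote derivatives in $z$. Let $\mathcal U$ be a fixed thin rectangle around $[-2,2]$, with upper half $\mathcal U_+$. The symbol $\Os$ stands for a term which is $\mathcal O(A^{-1}|\Im s|^{-e})$ for some fixed $e$. Such terms are closed under sums and products, and $e^{-c\Im z}(1+1/\Im z)$ is one of them. We assume that the following conditions hold, after $\mu$ has been multiplied by a suitable constant.

\begin{description}
\item[(A1)] In $\mathcal U$ we have $d\mu=w\,d\omega$, with $w$ holomorphic, free of zeros, and positive on the real line.

\item[(A2)] A real function $\rho$ on $[x_-,x_+]$ is given. As a function of $\eta$ it is holomorphic in a fixed neighborhood of $[0,\pi]$ and converges there uniformly as $n\to\infty$. It is odd about $\eta=0$. About $\eta=\pi$, either $\rho$ is odd (the \emph{void} case), or $p<\infty$ and $\rho-p$ is odd (the \emph{saturated} case). The limit lies strictly between $0$ and $p$ on $(0,\pi)$, and has a non-zero $\eta$-derivative at all points of $[0,\pi]$ where it is an integer. We put $\theta(z)=\int_{x_+}^z\rho$ in $\mathcal U_+$.

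\item[(A3)] There is a function $Q=Q^\#=z^n(1+\mathcal O(1/z))$, holomorphic off $[x_--1,x_+]$, with
\[ (Qw^{1/2}e^{i\pi\theta})^{\pm1}=1+\Os \]
in $\mathcal U_+$ outside any fixed neighborhood of $s=-2$. In the void case $Q$ has no zeros and $\theta(x_-)=-n$. In the saturated case $\mu$ consists of finitely many atoms to the left of $x_--1$, these are the zeros of $Q$ and they are simple, and
$\alpha_{p-1}e^{2\pi i(px_--\theta(x_-))}=-1$.

\item[(A4)] Fix any $\delta>0$. In the void case let $\mu^+$ be $Q^2\mu$ restricted to $|s|>2+\delta/2$, and let $\mu^-=0$. In the saturated case let $\mu^+$ be $Q^2\mu$ restricted to $s>2+\delta/2$, and let $\mu^-$ have mass $1/(\mu(\{x\})Q'(x)^2)$ at each atom $x$ with $s<-2-\delta/2$. Then $\int|s|\,d\mu^\pm=\mathcal O(e^{-cA})$.
\end{description}

There are finitely many resonances $x_j=B+2A\cos\eta_j$, with $\rho(x_j)=k_j$, and $|\rho'(x_j)|\asymp1/A$. We attach to them the numbers $s_j=2\cos\eta_j$ and
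\begin{gather*}
\epsilon_j=-\operatorname{sign}\rho'(x_j),\qquad \nu_j=-\frac{\epsilon_j}{2\pi}\log(1-|\alpha_{k_j-1}|^2),\qquad
\mathcal A_j=\sqrt{\frac{|\nu_j|}{2\pi|\rho'(x_j)|}},\\
\Lambda_j=32\pi A^2|\rho'(x_j)|\sin^4\eta_j,\qquad
S_{jj'}=\left|\frac{\sin\frac12(\eta_j-\eta_{j'})}{\sin\frac12(\eta_j+\eta_{j'})}\right|,
\end{gather*}
and the phases (irrelevant when $\alpha_{k_j-1}=0$)
\begin{multline}\label{Theta}
\Theta_j=2\pi\Big(k_jx_j+\int_{x_j}^{x_+}\rho\Big)+\nu_j\log\Lambda_j-2\sum_{j'\ne j}\nu_{j'}\log S_{jj'}\\
+\arg\alpha_{k_j-1}-\arg\Gamma(1+i\nu_j)+\frac{\pi\epsilon_j}4 .
\end{multline}

Off the band we define
\[ D=\prod_je^{-\nu_j(\pi-\eta_j)}\left(\frac{\zeta-e^{i\eta_j}}{\zeta-e^{-i\eta_j}}\right)^{i\nu_j},\qquad
N_0=\frac1{\sqrt{1-\zeta^{-2}}}\mat1{i/\zeta}{-i/\zeta}1, \]
with the branches that equal one at infinity, and $N=D(\infty)^{\sigma_3}N_0D^{-\sigma_3}$. The boundary values from above, where $\zeta=e^{i\eta}$, are
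\begin{gather}
N_{0+}=\frac{e^{i(2\eta-\pi)/4}I+e^{-i(2\eta-\pi)/4}J}{\sqrt{2\sin\eta}},\label{N0}\\
|D_+|=\kappa_{\lfloor\rho\rfloor}^{-1},\qquad
\arg D_+=\sum_j\nu_j\log\left|\frac{\sin\frac12(\eta-\eta_j)}{\sin\frac12(\eta+\eta_j)}\right| .\label{D}
\end{gather}
Thus $D$ is the Szeg\H o function of a step weight. We have $N^\#=\sigma_3N\sigma_3$, and
\begin{equation}\label{jump}
N_+\kappa_k^{-\sigma_3}=N_-\kappa_k^{-\sigma_3}J\qquad\text{where }k<\rho<k+1 .
\end{equation}

\subsection{Local solutions}
Let $h_n=\int P_n^2\,d\mu$, $\mathcal Cf(z)=\frac1{2\pi i}\int f(x)\,d\mu(x)/(x-z)$, and
\[ Y=\mat{P_n}{\mathcal CP_n}{-2\pi iP_{n-1}/h_{n-1}}{-2\pi i\,\mathcal CP_{n-1}/h_{n-1}} . \]
We restrict $\mu$ to a large bounded interval. No estimate below depends on this interval, so we may let it grow at the end. Then $\det Y=1$ and $Yz^{-n\sigma_3}=I+Y_1/z+\cdots$ near infinity. The recurrence gives
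\begin{equation}\label{ab}
a_n^2=(Y_1)_{12}(Y_1)_{21},\qquad Y_{12}/Y_{22}=\text{const}\,(z^{-1}+b_nz^{-2}+\cdots).
\end{equation}
A \emph{local solution} on an open set is a matrix $Z$ with $\det Z=1$ and $Z^\#=\sigma_3Z\sigma_3$, such that $YZ^{-1}$ extends holomorphically to the whole set. By \eqref{F} and (A1), $Yw^{\sigma_3/2}U^{-1}$ is holomorphic in $\mathcal U$. So inside $\mathcal U$ the last requirement holds for $Z=HUw^{-\sigma_3/2}$ with any holomorphic $H$ of determinant one. This is why $\omega$ needs no regularity.

At a resonance we will use the parabolic cylinder functions $\mathsf D_a$. For $|\alpha|<1$ put
\begin{gather*}
\nu=-\frac{\log(1-|\alpha|^2)}{2\pi},\qquad m=-\frac{\alpha\,e^{\pi\nu/2-i\pi/4}\,\Gamma(1-i\nu)}{\sqrt{2\pi}},\\
y_1=e^{\pi\nu/4}\mathsf D_{-i\nu}(e^{-i\pi/4}u),\qquad y_2=\bar m\,e^{\pi\nu/4-i\pi/4}\mathsf D_{-1-i\nu}(e^{-i\pi/4}u),\\
\PP(u;\alpha)=\mat{y_1}{y_2^\#}{y_2}{y_1^\#},\qquad \mathcal L=\mat{iu/2}{-im}{i\bar m}{-iu/2}.
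\end{gather*}

\begin{lemma}\label{lem:PC}
We have $|m|^2=\nu$, $\partial_u\PP=\mathcal L\PP$ and $\det\PP=1$. As $u\to\infty$ with $\Im u\ge0$,
\begin{equation}\label{PC1}
\PP\,T_+(\alpha)=\Big(I+\frac1u\mat0m{\bar m}0+\mathcal O(u^{-2})+\mathcal O(e^{-c|u|\Im u})\Big)u^{-i\nu\sigma_3}e^{iu^2\sigma_3/4}.
\end{equation}
As $u\to\pm\infty$ on the real line, with $C^+=I$ and $C^-=C(\alpha)$,
\begin{equation}\label{PC2}
\PP=(I+\mathcal O(1/u))\,|u|^{-i\nu\sigma_3}e^{iu^2\sigma_3/4}C^\pm ,
\end{equation}
and this may be differentiated with respect to $u$ and $\alpha$.
\end{lemma}
\begin{proof}
We use the formulas of \cite[Chapter 12]{NIST}. The value of $|m|$ follows from $|\Gamma(1-i\nu)|^2=\pi\nu/\sinh\pi\nu$. The differential equation follows from Weber's equation and $\mathsf D_a'(v)+\frac v2\mathsf D_a(v)=a\mathsf D_{a-1}(v)$. The connection formula
\[ \mathsf D_a(v)=e^{i\pi a}\mathsf D_a(-v)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{i\pi(a+1)/2}\mathsf D_{-a-1}(-iv) \]
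shows that the second column of $\PP T_+(\alpha)$ is $e^{-3\pi\nu/4}(me^{-3\pi i/4}\mathsf D_{i\nu-1}(v),\mathsf D_{i\nu}(v))^T$ with $v=e^{-3\pi i/4}u$. So only arguments with $|\arg v|\le3\pi/4$ occur in \eqref{PC1}. There $\mathsf D_a(v)=v^ae^{-v^2/4}(1+\mathcal O(v^{-2}))$, to which one adds
\[ -\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{\pm i\pi a}v^{-a-1}e^{v^2/4}(1+\mathcal O(v^{-2}))\qquad\text{if }\pi/2\le\pm\arg v\le3\pi/4 . \]
This gives \eqref{PC1}, \eqref{PC2} and the determinant. The expansions hold in larger sectors and locally uniformly for complex $a$, so they can be differentiated.
\end{proof}

We now cover the Riemann sphere by fixed open sets $\Omega_l$. Choose $0<\delta'\ll\delta\ll1$. Around $\pm2$ and around the limit of each $s_j$ take a \emph{disc} of radius $2\delta$, and call the concentric closed disc of radius $\delta$ the \emph{inner disc}. The \emph{strips} are the components of $\{|\Re s|<2,\ |\Im s|<2\delta'\}$ with the inner discs removed. The \emph{exterior} $\Omega_0$ is the complement of the inner discs and of $\{|\Re s|\le2,\ |\Im s|\le\delta'\}$.

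\begin{lemma}\label{lem:local}
There are local solutions $Z_l$ on $\Omega_l$, with $YZ_0^{-1}=I$ at infinity, such that in $\Omega_l\cap\mathcal U_+$, outside the inner discs,
\begin{equation}\label{match}
Z_l=(I+\Delta_l+\Os)\,Ne^{-i\pi\theta\sigma_3}w^{-\sigma_3/2}.
\end{equation}
Here $\Delta_l=0$ unless $\Omega_l$ is the disc of a resonance $s_j$. In that case $\Delta_l=\sigma_3\Delta_l^\#\sigma_3$ is traceless and is $\mathcal O(A^{-1/2})$ outside the inner disc. It is holomorphic in the disc except for a simple pole at $s_j$, with residue $D(\infty)^{\sigma_3}X_jD(\infty)^{-\sigma_3}$ in the variable $s$, where
\begin{equation}\label{X}
X_j=\frac{\mathcal A_j}{A\sin\eta_j}\mat{-\sin\Theta_j}{i\sin(\Theta_j+\eta_j)}{i\sin(\Theta_j-\eta_j)}{\sin\Theta_j}.
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{lem:W} shows that
\begin{equation}\label{key}
e^{-i\pi\theta\sigma_3}W_ke^{i\pi\theta\sigma_3}=\kappa_k^{\sigma_3}+\Os\qquad\text{if}\quad k+c\le\frac{\Im\theta}{\Im z}\le k+1-c .
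\end{equation}
The same holds with $W_{k+1/2}$ in place of $W_k$. Then the upper bound may be raised to $k+2-c$, and it may be dropped if $k=p-1$. For the triangular matrix $W_{-1/2}$ the left side is $I+\Os$ as soon as $\Im\theta\le(1-c)\Im z$. To check such conditions we use $\Im\theta(x+iy)=\Im\theta(x)+\int_0^y\Re\rho(x+iy')\,dy'$.

\emph{The exterior.} Take $Z_0=N\Phi Q^{\sigma_3}$, where the columns of $\Phi$ solve
\[ \Phi_1(z)=e_1+2\pi i\int\frac{\Phi_2\,d\mu^-}{x-z},\qquad \Phi_2(z)=e_2+\frac1{2\pi i}\int\frac{\Phi_1\,d\mu^+}{x-z}. \]
The measures $\mu^\pm$ have separated supports and exponentially small masses, so the Neumann series converges. We get $\Phi=I+\mathcal O(e^{-cA}/|\Im z|)$, and the coefficients of $s^{-1}$ and $s^{-2}$ in $\Phi$ at infinity are $\mathcal O(e^{-cA})$. The function $\det\Phi$ has no singularities and hence equals one. In $\Omega_0$ the first column of $Z_0$ is holomorphic, and locally the second column differs from the $\mu$-Cauchy transform of the first by a holomorphic function. (At a zero of $Q$ one compares residues.) Since $Y$ has the same structure, $Z_0$ is a local solution. Now (A3) gives \eqref{match}.

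\emph{A strip with $k<\rho<k+1$.} Take
\[ Z=N\kappa_k^{-\sigma_3}e^{-i\pi\theta\sigma_3}W_kw^{-\sigma_3/2}, \]
where the product $H$ of the first three factors is continued analytically from above. By \eqref{jump}, $H^\#=\sigma_3H\sigma_1$, so $Z$ has the required symmetry. Then \eqref{key} gives \eqref{match}.

In a disc we let $k$ be the integer value of $\rho$ at the resonance or endpoint, and we may assume $|\rho-k|\le1/2$. We put $\psi=\pi(\theta-kz)$ and write $\psi_*$ for its value at that point.

\emph{The disc of a resonance.} Let $\alpha=\alpha_{k-1}$, and define a conformal map $u$ by
\[ \psi-\psi_*=-\epsilon_ju^2/4,\qquad u'(x_j)=\epsilon_j\sqrt{2\pi|\rho'(x_j)|}. \]
So $u>0$ on the side where $\rho<k$, and $|u|\asymp\sqrt A$ outside the inner disc. Let $\PP_j=\PP(u;\alpha)$ if $\epsilon_j=1$, and $\PP_j=\PP^\#(u;\bar\alpha)$ if $\epsilon_j=-1$. Take
\[ Z=\mathcal E\,\PP_j\,\xi^{-k\sigma_3/2}W_{k-1}w^{-\sigma_3/2},\qquad
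\mathcal E=N\kappa_{k-1}^{-\sigma_3}u^{i\nu_j\sigma_3}e^{-i\psi_*\sigma_3}, \]
with $\mathcal E$ continued from above. The power of $u$ cancels the singularity of $D$, so $\mathcal E$ is holomorphic and bounded. The symmetry follows from $\mathcal E^\#=\sigma_3\mathcal E\sigma_1$ and $\PP_j^\#=\sigma_1\PP_j\sigma_1$. We have $\xi^{-k\sigma_3/2}W_{k-1}=T_+(\alpha)\xi^{-k\sigma_3/2}W_{k-1/2}$. Hence \eqref{PC1}, or its complex conjugate if $\epsilon_j=-1$, together with \eqref{key} for $W_{k-1/2}$, gives \eqref{match} with
\[ \Delta=\frac{\epsilon_j}u\,\mathcal E\mat0{m_j}{\bar m_j}0\mathcal E^{-1},\qquad
m_j=i|\nu_j|^{1/2}e^{i(\arg\alpha-\arg\Gamma(1+i\nu_j)+\pi\epsilon_j/4)} . \]
Near $x_j$, formula \eqref{D} reads
\begin{equation}\label{argD}
\arg D_+=\nu_j\log\frac{|u|}{\sqrt{\Lambda_j}}+\sum_{j'\ne j}\nu_{j'}\log S_{jj'}+\mathcal O(|s-s_j|).
\end{equation}
Therefore $\mathcal E(x_j)=D(\infty)^{\sigma_3}N_{0+}(x_j)e^{-i\vartheta_j\sigma_3}$, with $\vartheta_j=\psi_*-\frac12\nu_j\log\Lambda_j+\sum_{j'\ne j}\nu_{j'}\log S_{jj'}$. Since $m_je^{-2i\vartheta_j}=i|\nu_j|^{1/2}e^{i\Theta_j}$, multiplying out with \eqref{N0} gives \eqref{X}.

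\emph{The discs of the endpoints.} Put
\[ \Psi=\sqrt{2\pi}\mat{\Ai(u)}{\frac i2\Bi(u)}{-i\Ai'(u)}{\frac12\Bi'(u)},\qquad L=\frac{u^{-\sigma_3/4}}{\sqrt2}\mat1ii1 . \]
The asymptotics of the Airy functions \cite[\S\S9.2, 9.7]{NIST} give, for $\pm\Im u>0$,
\begin{equation}\label{airy}
\Psi T_+(\pm\tfrac12)=L\big(I+\mathcal O(u^{-3/2})+\mathcal O(e^{-c|u|^{1/2}|\Im u|})\big)e^{-\frac23u^{3/2}\sigma_3}.
\end{equation}
Define $u$ by $\frac23u^{3/2}=i(\psi-\psi_*)$ if $k=0$, and by $\frac23u^{3/2}=-i(\psi-\psi_*)$ if $k=p$. By (A2) this is a conformal map, negative on the band, with $|u|\asymp A^{2/3}$ outside the inner disc. At the right endpoint, a void left endpoint and a saturated left endpoint we take, respectively,
\begin{align*}
Z&=NL^{-1}\,\Psi\,Uw^{-\sigma_3/2},\\
Z&=(-1)^nN\sigma_3L^{-1}\,\Psi\,\sigma_3Uw^{-\sigma_3/2},\\
Z&=N\kappa_{p-1}^{-\sigma_3}\sigma_1L^{-1}\,\Psi\,\sigma_1T_-(-\tfrac12)e^{-i\psi_*\sigma_3}\xi^{-p\sigma_3/2}W_{p-1/2}w^{-\sigma_3/2}.
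\end{align*}
We have $L_+=L_-J$ for $u<0$, the map $u$ interchanges the half-planes at the left endpoint, and $\sigma_1,\sigma_3$ anticommute with $J$. So by \eqref{jump} the factor to the left of $\Psi$ has no jump. Its singularity is at most an inverse square root, hence removable. The symmetry holds because $N$, $L$, $\Psi$ and $U$ all satisfy $X^\#=\sigma_3X\sigma_3$. In the third case we also use that, by the last condition in (A3),
\[ T_-(-\tfrac12)e^{-i\psi_*\sigma_3}\xi^{-p\sigma_3/2}W_{p-1/2}=\mat11{-1/2}{1/2}e^{-i\psi_*\sigma_3}\xi^{-p\sigma_3/2}W_{p-1}, \]
which has that symmetry by Lemma \ref{lem:W}. Finally, on the real line $\Im\theta\le0$ if $k=0$ and $\Im\theta\ge0$ if $k=p$. So \eqref{key} applies to $W_{-1/2}=T_+(-\frac12)U$ in the first two cases and to $W_{p-1/2}$ in the third. With \eqref{airy} this gives \eqref{match}.
\end{proof}

\subsection{Combining the local solutions}
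The next lemma is the usual small norm argument, written with a partition of unity.

\begin{lemma}\label{lem:glue}
The matrices $R_l=YZ_l^{-1}$ satisfy, on compact subsets of $\Omega_l$,
\[ R_l=I+\sum_j\frac{D(\infty)^{\sigma_3}X_jD(\infty)^{-\sigma_3}}{s-s_j}-\Delta_l+\mathcal O(1/A). \]
In particular $R_l=I+\mathcal O(A^{-1/2})$ and $R_l'=\mathcal O(A^{-3/2})$ there.
\end{lemma}
\begin{proof}
On an overlap, $Z_lZ_{l'}^{-1}-I-\Delta_l+\Delta_{l'}$ is holomorphic. It is $\Os$ above the real line by \eqref{match}, and below it by symmetry. A holomorphic function which is $\Os$ is $\mathcal O(1/A)$ on compact subsets. Indeed, on a small circle with real diameter $[s',s'']$ we may multiply it by $(s-s')^e(s-s'')^e$, with $e$ an integer, and apply the maximum principle.

Let $E_l$ be the asserted approximation to $R_l$. It is holomorphic in $\Omega_l$ and equals $I+\mathcal O(A^{-1/2})$. The matrices $\tilde R_l=R_lE_l^{-1}$ then satisfy
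\[ \tilde R_l^{-1}\tilde R_{l'}=E_lZ_lZ_{l'}^{-1}E_{l'}^{-1}=I+\mathcal O(1/A) \]
on compact subsets of the overlaps. Take a smooth partition of unity $(\chi_l)$ subordinate to the cover, and put $\tilde R=\sum\chi_l\tilde R_l$. Then $\tilde R=\tilde R_l(I+\mathcal O(1/A))$ on compact subsets of $\Omega_l$. Moreover
\[ \bar\partial_s\tilde R=\sum(\tilde R_l-\tilde R)\,\bar\partial_s\chi_l=\tilde R\,\mathcal O(1/A) \]
is supported in a fixed compact set, and $\tilde R(\infty)=I$. The Cauchy--Pompeiu formula gives $\|\tilde R-I\|_\infty=\mathcal O(\|\tilde R\|_\infty/A)$. Hence $\tilde R=I+\mathcal O(1/A)$.
\end{proof}

\begin{theorem}\label{thm:rec}
Assume {\rm(A1)--(A4)}. Then, with the phases \eqref{Theta},
\[ a_n=A+\sum_j\mathcal A_j\cos\Theta_j+\mathcal O(1),\qquad
b_n=B+2\sum_j\mathcal A_j\cos(\Theta_j+\eta_j)+\mathcal O(1). \]
\end{theorem}
\begin{proof}
Near infinity $Y=R_0N\Phi Q^{\sigma_3}$. The factor $\Phi$ contributes exponentially small terms to \eqref{ab}, and the diagonal factors do not contribute. Since $1/\zeta=1/s+\mathcal O(s^{-3})$, Lemma \ref{lem:glue} gives
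\begin{align*}
a_n^2/A^2&=\Big(i+\sum_j(X_j)_{12}\Big)\Big(-i+\sum_j(X_j)_{21}\Big)+\mathcal O(1/A),\\
(b_n-B)/A&=\sum_j\big((X_j)_{11}-(X_j)_{22}-is_j(X_j)_{12}\big)+\mathcal O(1/A).
\end{align*}
Insert \eqref{X} and use $\sin(\Theta+\eta)-\sin(\Theta-\eta)=2\sin\eta\cos\Theta$ and $2\cos\eta\sin(\Theta+\eta)-2\sin\Theta=2\sin\eta\cos(\Theta+\eta)$.
\end{proof}

We turn to the kernel $K_n(x,y)=\sqrt{w(x)w(y)}\sum_{l<n}P_l(x)P_l(y)/h_l$. This is the correlation kernel, relative to $\omega$, of the associated $n$-point determinantal process. For a constant $\rho\in[k,k+1]$ put
\[ \mathbb K_\rho(x,y)=\frac{\Im\big(E(y)\overline{E(x)}\big)}{\pi(x-y)},\qquad E(x)=e^{-i\pi\rho x}\varphi_k^*(e^{2\pi ix}). \]
For $\rho\le1$ this is the sine kernel. The two definitions at an integer $\rho=k$ agree, because the two vectors $(E,\bar E)^T$ differ by the factor $C(\alpha_{k-1})$, of determinant one. Since $\partial_\rho\mathbb K_\rho(x,x)=|\varphi_k|^2$, it follows that
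\begin{equation}\label{Kdiag}
\mathbb K_\rho(x,x)=\sum_{l<k}|\varphi_l|^2+(\rho-k)|\varphi_k|^2 .
\end{equation}

\begin{theorem}\label{thm:ker}
Assume {\rm(A1)--(A4)}. If $(x-B)/A$ stays in a compact subset of $(-2,2)$, which may contain resonances, and $x-y$ is bounded, then uniformly
\[ K_n(x,y)=\mathbb K_{\rho(x)}(x,y)+\mathcal O(A^{-1/2}). \]
\end{theorem}
\begin{proof}
With $v=\sqrt w\,Ye_1$, the Christoffel--Darboux formula is
\begin{equation}\label{CD}
K_n(x,y)=\frac{\det(v(y),v(x))}{2\pi i(x-y)} .
\end{equation}
We write $v=H\mathbf t$, where on a strip and on the disc of a resonance, respectively,
\begin{equation}\label{Ht}
\begin{aligned}
H&=R_lN\kappa_k^{-\sigma_3}e^{-i\pi\theta\sigma_3},&\quad\mathbf t&=W_ke_1,\\
H&=R_l\mathcal E\PP_j,&\mathbf t&=\xi^{-k\sigma_3/2}W_{k-1}e_1 .
\end{aligned}
\end{equation}
Put $\Xi=H^{-1}H'$. On a strip $\Xi=-i\pi\rho\sigma_3+\mathcal O(1/A)$. On a disc, \eqref{PC2} gives
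\[ \Xi=-i\pi(\rho-k)(C^\pm)^{-1}\sigma_3C^\pm+\mathcal O(A^{-1/2}),\qquad\pm u\ge0, \]
and $C^-\mathbf t=\xi^{-k\sigma_3/2}W_ke_1$. Between $x$ and $y$ the function $\rho$ changes by $\mathcal O(1/A)$. So we may integrate $H'=H\Xi$ with the main term of $\Xi$ frozen at $x$. In each case we obtain
\[ \det(v(y),v(x))=2i\Im(E(y)\overline{E(x)})+\mathcal O(A^{-1/2}|x-y|). \qedhere \]
\end{proof}

\section{An exponential weight}
\subsection{The recurrence coefficients and the kernel}
Let $V$ be real analytic on $\mathbb R$, with $V(y)/\log|y|\to\infty$ as $|y|\to\infty$. We assume that $V$ is \emph{one-cut regular} \cite{DKMVZ}. This means that its equilibrium density $\rho_V$ is supported on an interval $[y_-,y_+]$, where it equals $\sqrt{(y-y_-)(y_+-y)}$ times a positive analytic function, and that $2\int\log|y-y'|\rho_V(y')\,dy'-V(y)$ is constant on this interval and strictly smaller outside it.

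\begin{theorem}\label{thm:exp}
Suppose that $\max\rho_V<p$, and that $\rho_V'\ne0$ wherever $\rho_V$ is a positive integer. Then Theorems \ref{thm:rec} and \ref{thm:ker} hold for $d\mu=e^{-nV(x/n)}d\omega(x)$, with $x_\pm=ny_\pm$ and $\rho(x)=\rho_V(x/n)$.
\end{theorem}
\begin{proof}
Conditions (A1) and (A2) are clear, and we are in the void case. Take $Q(z)=\exp\int\log(z-x)\rho(x)\,dx$. By the equilibrium condition we can normalize $\mu$ so that $Qw^{1/2}=e^{-i\pi\theta}$ in $\mathcal U_+$, which gives (A3). The strict inequality and the growth of $V$ give $Q^2w\le(1+|s|)^{-cn}$ for $|s|>2+\delta/2$. Since $\omega$ has mass one per period, (A4) follows.
\end{proof}

With $K=\lfloor\max\rho_V\rfloor$, all the estimates are uniform in $\omega$ as long as $\alpha_0,\ldots,\alpha_{K-1}$ stay in a compact subset of the unit disc. Indeed, only the $W_k$ with $k\le K$ were used, and the bounds in Lemma \ref{lem:W} are uniform.

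\subsection{The Hankel determinant}
Let $H_n(\omega)=\det\big(\int x^{l+l'}e^{-nV(x/n)}d\omega(x)\big)_{l,l'=0}^{n-1}$. If $d\omega=f\,dx$, then $H_n(\omega)/H_n(dx)$ is the expectation of $\prod_lf(ny_l)$, where the $y_l$ are the eigenvalues in the unitary ensemble with potential $V$. Thus $f$ oscillates on the scale of the eigenvalue spacing. The asymptotics of $H_n(dx)$ are known, see for instance \cite{Charlier}. Put
\[ \mathcal F(\rho)=\sum_{1\le k<\rho}(\rho-k)\log(1-|\alpha_{k-1}|^2). \]
This function interpolates linearly between the logarithms of the Toeplitz determinants of $\omega$, and $\mathcal F(\rho)=\sum_{l<k}\ell_l+(\rho-k)\ell_k$ on $[k,k+1]$. We need a way to average over a period.

\begin{lemma}\label{lem:av}
Let $\chi$ be a fixed smooth function of $s$ with compact support, and let $\tau$ be a complex measure of period one and bounded variation per period. Suppose that $f$ is holomorphic in a fixed neighborhood of the support of $\chi$, and that $|f|\le A^{\mathcal O(1)}e^{\pi|\Im z|}$ there. Then
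\[ \int\chi f\,d\tau=\tau([0,1))\int\chi f\,dx+\mathcal O(1/A). \]
\end{lemma}
\begin{proof}
Expand $\tau$ in a Fourier series. For any $e$ we can extend $\chi$ to that neighborhood, with compact support, so that $\bar\partial_s\chi=\mathcal O(|\Im s|^e)$. For $l\neq0$, Stokes' theorem in the half-plane where $\xi^l$ decays gives $\int\chi f\xi^l\,dx=\mathcal O(A^{\mathcal O(1)}(A|l|)^{-e})$. Take $e$ large and sum over $l$.
\end{proof}

\begin{theorem}\label{thm:hankel}
Under the assumptions of Theorem \ref{thm:exp}, as $n\to\infty$,
\[ \frac{H_n(\omega)}{H_n(dx)}\sim\exp\Big(n\int\mathcal F(\rho_V(y))\,dy\Big)\prod_j|G(1+i\nu_j)|\,\Lambda_j^{\nu_j^2/2}\prod_{j<j'}S_{jj'}^{-2\nu_j\nu_{j'}}, \]
where $G$ is the Barnes function. The numbers $\Lambda_j/n$, $\nu_j$ and $S_{jj'}$ do not depend on $n$.
\end{theorem}
\begin{proof}
Put $\omega_t=(1-t)\,dx+t\omega$ for $0\le t\le1$, and let a dot denote $\partial_t$. The coefficients $\alpha_0,\ldots,\alpha_{K-1}$ of $\omega_t$ are smooth in $t$ and stay inside the unit disc, so all estimates are uniform in $t$. We start from the identity
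\[ \partial_t\log H_n(\omega_t)=\int K_n(x,x)\,d\dot\omega(x), \]
and split the integral by a partition of unity in $s$ subordinate to the cover. We will use that $\int_{[0,1)}|\varphi_k|^2d\dot\omega=\dot\ell_k$, which follows from the extremal property of $\varphi_k$. By \eqref{Kdiag} this gives $\int_{[0,1)}\mathbb K_\rho(x,x)\,d\dot\omega=\dot{\mathcal F}(\rho)$.

\emph{The exterior and the endpoints.} In the exterior $Ye_1=QR_0Ne_1$, so $K_n(x,x)=\mathcal O(Q^2w)$ and the contribution is exponentially small. Near an endpoint, $v$ is the first column of $\Psi$ multiplied by a holomorphic matrix of polynomial size. So Lemma \ref{lem:av} applies to $f=K_n(z,z)$. As $\dot\omega([0,1))=0$, the contribution is $\mathcal O(1/A)$.

\emph{The strips.} By \eqref{CD} and \eqref{Ht},
\begin{equation}\label{diag}
2\pi iK_n(x,x)=\det(\mathbf t,\mathbf t')+\Tr(\Xi\,\mathbf t\mathbf t^TJ).
\end{equation}
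By \eqref{N0}, $N_0^{-1}N_0'$ is a multiple of $J$. Hence the diagonal of $\Xi$ is $-i(\pi\rho+(\arg D_+)')\sigma_3+\mathcal O(A^{-3/2})$. The other entries are $e^{\pm2\pi i\theta}$ times bounded holomorphic functions of $s$. They contribute $\mathcal O(1/A)$, by expanding in Fourier series and integrating by parts, because $\theta'=\rho$ stays away from the integers. By Lemma \ref{lem:av} the contribution of the strip is therefore, up to $o(1)$, the integral against the cut-off function of
\begin{equation}\label{dens}
\dot{\mathcal F}(\rho(x))+\frac1\pi\dot\ell_{\lfloor\rho(x)\rfloor}(\arg D_+)'(x).
\end{equation}
This expression vanishes near the endpoints, so it describes their contribution as well.

\emph{The disc of a resonance.} Put $k=k_j$, $\alpha=\alpha_{k-1}$ and $\nu=|\nu_j|$. By \eqref{PC1} and symmetry, $\Xi=\mathcal O(A^{\mathcal O(1)}e^{2|\Im\psi|})$, and $2|\Im\psi|\le\pi|\Im z|$. So Lemma \ref{lem:av} applies to \eqref{diag}. It replaces $K_n(x,x)\,d\dot\omega$ by
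\begin{equation}\label{dens2}
\Big(\dot{\mathcal F}(k)+\frac1{2\pi i}\Tr(\Xi\mathsf M)\Big)dx,\qquad\mathsf M=\int_{[0,1)}\mathbf t\mathbf t^TJ\,d\dot\omega .
\end{equation}
We compute $\mathsf M$. On the real line $\mathbf t_2=\bar{\mathbf t}_1$ and $\mathbf t_1^2=\varphi_{k-1}^*\overline{\xi\varphi_{k-1}}$, so $\int_{[0,1)}\mathbf t_1^2\,d\omega_t=\alpha$ by \eqref{szego}. Differentiate this in $t$. The polynomial $\dot\varphi_{k-1}^*+\frac12\dot\ell_{k-1}\varphi_{k-1}^*$ is a combination of $\xi,\ldots,\xi^{k-1}$, hence orthogonal to $\xi\varphi_{k-1}$. We find
\begin{equation}\label{M}
\mathsf M=\mat{-\dot\ell_{k-1}}{\dot\alpha+\alpha\dot\ell_{k-1}}{-\dot{\bar\alpha}-\bar\alpha\dot\ell_{k-1}}{\dot\ell_{k-1}} .
\end{equation}
Since $C^-\mathbf t=\xi^{-k\sigma_3/2}W_ke_1$, the diagonal of $C^-\mathsf M(C^-)^{-1}$ is $-\dot\ell_k\sigma_3$.

Let $u_0=A^{1/4}$, and let $I_j$ be the real interval where $|u|<u_0$. Outside $I_j$ we insert \eqref{PC2} in $H=R_l\mathcal E\PP_j$. The diagonal of $C^\pm\Xi(C^\pm)^{-1}$ is then $-i(\psi'+(\arg D_+)')\sigma_3$. The other entries are $\mathcal O(1/A)$ times $|u|^{\pm2i\nu}e^{\mp iu^2/2}$, and their integrals are $o(1)$ after one integration by parts. Both statements hold up to terms $\mathcal O(A^{-1/2}u^{-2}+A^{-1}|u|^{-1})$, whose integrals are $o(1)$. So outside $I_j$ we may again use \eqref{dens}.

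On $I_j$ we have $\Xi=u'\PP_j^{-1}\partial_u\PP_j+\mathcal O(1/A)$. Suppose first that $\epsilon_j=1$. Let $\partial_*$ be the derivative with respect to $\log|m|$ at fixed $\arg m$, so that $\partial_*\nu=2\nu$ and $\partial_*\mathcal L=\mathcal L-\frac{iu}2\sigma_3$. The differential equation for $\PP$ gives
\[ 2\,\PP^{-1}\partial_u\PP=\partial_u\big(u\,\PP^{-1}\partial_u\PP+\PP^{-1}\partial_*\PP\big). \]
(Scaling identities of this kind are used for Painlev\'e tau functions in \cite{BIP}.) By \eqref{PC2}, the expression in brackets at $u=\pm u_0$ is
\[ i\big(\tfrac12u_0^2-\nu-2\nu\log u_0\big)(C^\pm)^{-1}\sigma_3C^\pm+(C^\pm)^{-1}\partial_*C^\pm+o(1). \]
Write $\vartheta=\arg\alpha$. From \eqref{M} we get
\[ \Tr\big((C^-)^{-1}\partial_*C^-\,\mathsf M\big)=\frac{\dot{\bar\alpha}\,\partial_*\alpha-\dot\alpha\,\partial_*\bar\alpha}{1-|\alpha|^2}
=4\pi i\Big(\nu\dot\nu\Re\frac{\Gamma'}\Gamma(1+i\nu)-\nu\dot\vartheta\Big), \]
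because $\vartheta-\arg\Gamma(1+i\nu)$ is constant along $\partial_*$. (If $\alpha=0$ we read $\nu\dot\vartheta$ as zero.) Now use $\dot\ell_{k-1}-\dot\ell_k=2\pi\dot\nu$ and
\[ \frac d{d\nu}\log|G(1+i\nu)|=\nu-\nu\Re\frac{\Gamma'}\Gamma(1+i\nu),\qquad
\int_{I_j}\big(\dot{\mathcal F}(\rho)-\dot{\mathcal F}(k)\big)dx=-\tfrac12\dot\nu u_0^2 . \]
The integral of \eqref{dens2} over $I_j$ becomes
\begin{equation}\label{inner}
\int_{I_j}\dot{\mathcal F}(\rho)\,dx+2\nu_j\dot\nu_j\log u_0+\partial_t\log|G(1+i\nu_j)|+\nu_j\dot\vartheta+o(1).
\end{equation}
If $\epsilon_j=-1$, complex conjugation reduces the integral to the previous one with $\bar\alpha$ in place of $\alpha$. This changes only the sign of $\dot\vartheta$, so \eqref{inner} remains true.

\emph{The sum.} Each level $k$ is crossed equally often upwards and downwards, so the terms $\nu_j\dot\vartheta$ cancel. We have $\ell_{\lfloor\rho(x)\rfloor}=-2\pi\sum_{x_j>x}\nu_j$ and $\arg D_+(x_-)=0$. Also, by \eqref{argD}, $\arg D_+$ has the same value at both ends of each $I_j$, up to $o(1)$. Hence the second term of \eqref{dens}, integrated outside the $I_j$, gives
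\[ -2\sum_j\dot\nu_j\Big(\nu_j\log\frac{u_0}{\sqrt{\Lambda_j}}+\sum_{j'\ne j}\nu_{j'}\log S_{jj'}\Big)+o(1). \]
Adding \eqref{inner} removes $\log u_0$. What remains is, up to $o(1)$, the $t$-derivative of the logarithm of the right side in the theorem. That logarithm vanishes at $t=0$, and we integrate from $0$ to $1$.
\end{proof}

As an example, take a Gaussian weight whose semicircle density has maximum $1/\sin\eta_1$, with $\pi/6<\eta_1<\pi/2$. There are two resonances. For every $\omega$ with $p\ge2$, and with $\nu=-\frac1{2\pi}\log(1-|\int_{[0,1)}e^{2\pi ix}d\omega|^2)$, we find
\begin{equation}\label{gue}
\frac{H_n(\omega)}{H_n(dx)}\sim e^{-2n\nu(\pi-2\eta_1-\sin2\eta_1)}\,(2n\sin^32\eta_1)^{\nu^2}\,|G(1+i\nu)|^2 .
\end{equation}

\section{A weight of hypergeometric type}
\subsection{A union of $p$ lattices}
Let $\tau_1,\ldots,\tau_p$ be real and distinct modulo one, and let $c_1,\ldots,c_p>0$ have sum one. We consider the fixed measure
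\begin{equation}\label{multi}
\mu=\sum_{l=1}^pc_l\sum_{k=0}^\infty w(\tau_l+k)\,\delta_{\tau_l+k},
\end{equation}
so that $\omega$ has mass $c_l$ at each point of $\tau_l+\mathbb Z$. The weight $w$ is positive at the atoms. In some right half-plane it is holomorphic, real on the real line, and satisfies
\begin{equation}\label{weight}
w(z)=\text{const}\cdot a^zz^\lambda\,\Gamma(z)^{-r}(1+\mathcal O(1/z)),
\end{equation}
where $a>0$, $\lambda\in\mathbb R$, $0\le r<2p$, and $a<1$ if $r=0$. This includes $a^z$ times any quotient of products of shifted gamma functions, with $r$ more factors in the denominator than in the numerator. Put
\[ d=2p-r,\qquad \tau=\sum_l\tau_l,\qquad h=\frac{\lambda+2p-2\tau}d-\frac12,\qquad\tilde n=n+ph+\tau-\frac p2 . \]
For large $n$ the equations
\begin{equation}\label{string}
q^{2p}M^r=a,\qquad M\big(p+(r-p)q^2\big)=\tilde n
\end{equation}
have a unique solution with $M\asymp n$ and $0<q<1$. The number $q$ tends to $0$ if $r>0$, and is constant if $r=0$.

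\begin{theorem}\label{thm:multi}
Theorems \ref{thm:rec} and \ref{thm:ker} hold for the measure \eqref{multi}--\eqref{weight}, with
\[ A=Mq,\qquad B=M(1+q^2)-h,\qquad\pi\rho=p\eta-d\arg(1+qe^{i\eta}). \]
There is exactly one resonance $x_k$ for each level $k=1,\ldots,p-1$. It has $\epsilon_k=1$ and
\begin{gather*}
|\rho'(x_k)|=\frac{\tilde n+rA\cos\eta_k}{2\pi A(x_k+h)\sin\eta_k},\\
2\pi\Big(kx_k+\int_{x_k}^{x_+}\rho\Big)=2\tilde n\eta_k+2rA\sin\eta_k-2\pi kh .
\end{gather*}
\end{theorem}
\begin{proof}
We have $A\asymp n^{1-r/2p}$ and $z+h=M(1+q\zeta)(1+q/\zeta)$. So a thin rectangle $\mathcal U$ lies in $\Re z\ge cn$, and (A1) holds. Differentiation gives
\[ \pi(x+h)\,\partial_\eta\rho=\tilde n+rA\cos\eta\ge M(1-q)\big(p+(p-r)q\big)\ge cM . \]
Hence $\rho$ increases from $0$ to $p$, and (A2) holds in the saturated case. Integration by parts gives
\[ 2\pi\big(x\rho(x)-\theta(x)\big)=2\tilde n\eta+2rA\sin\eta-2\pi h\rho(x). \]
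This proves the two displayed formulas. At $\eta=\pi$ the right side is $2\pi(n+\tau-p/2)$, which by \eqref{last} is the last condition in (A3).

To construct $Q$, let $\Pi(z)=\prod_l\Gamma(z-\tau_l+1)$. By Stirling's formula and the choice of $h$,
\[ w\Pi^2=\text{const}\cdot e^{\mathcal V}(1+\mathcal O(1/z)),\qquad\mathcal V=z\log a+d(z+h)(\log(z+h)-1). \]
Let $g$ be a primitive of $-p\log(A\zeta)-d\log(1+q/\zeta)$ off $(-\infty,x_+]$, real for $z>x_+$. The first equation in \eqref{string} gives
\begin{equation}\label{g}
2g'+\mathcal V'=-2p\log\zeta+d\log\frac{1+q\zeta}{1+q/\zeta}=-2\pi i\rho .
\end{equation}
We use this to continue $\theta$ along the upper side of $(-h,\infty)$. Let $y_l$ be the point of $\tau_l+\mathbb N$ in $[x_-,x_-+1)$, and put
\[ Q=\text{const}\cdot e^g\,\Pi\prod_l\Sigma(z-y_l+\tfrac12),\qquad\Sigma(v)=\frac{\sqrt{2\pi}\,(v/e)^v}{\Gamma(v+\frac12)} . \]
Then
\[ \frac{Q'}Q=g'+\sum_l\log(z-y_l+\tfrac12)+\sum_{\text{atoms }x<x_-}\frac1{z-x}. \]
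The jumps of the logarithms cancel to the left of $x_--1$. At infinity
\[ Q'/Q=(pB-dqA+p/2-\tau)/z+\mathcal O(z^{-2})=n/z+\mathcal O(z^{-2}), \]
by the second equation in \eqref{string}. So $Q$ is single-valued, has the required zeros, and can be normalized as in (A3). After normalizing $\mu$ we have
\begin{equation}\label{Qw}
Q^2w=e^{-2\pi i\theta}\prod_l\Sigma(z-y_l+\tfrac12)^2\,(1+\mathcal O(1/z)).
\end{equation}
Stirling's formula gives $\Sigma(v)=1+\mathcal O(1/v)$ for $\Re v\ge0$, and the reflection formula gives $\Sigma(v)=(1+e^{2\pi iv})/\Sigma(-v)$ for $\Im v\ge0$. This proves (A3).

It remains to check (A4). On the right put $\zeta=e^y$ with $y>0$. The expression \eqref{g} vanishes at $y=0$, and its $y$-derivative is $-r-d(1-q^2)/(1+q^2+qs)<0$. So \eqref{Qw} gives $Q^2w=\mathcal O(e^{-cA(s-2)})$ for $s>2+\delta/2$.

On the left put $\zeta=-e^y$. For $x>-h$ the real part of \eqref{g} is at most $-2py$, so $|e^{-2\pi i\theta}|\ge e^{cA(|s|-2)}$ for $s<-2-\delta/2$. At an atom exactly one factor $\Sigma$ vanishes, and its zero is simple. Hence $\mu(\{x\})Q'(x)^2\asymp|e^{-2\pi i\theta(x)}|$ for all these atoms beyond some fixed point. At the finitely many remaining atoms $\Pi$ is finite and non-zero, and we lose at most a power of $n$, since $\Re g'=\mathcal O(\log n)$ on bounded sets. As $A$ is at least a positive power of $n$, (A4) follows.
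\end{proof}

If $r>0$, then $\eta_k\to k\pi/p$ and $\mathcal A_k^2\sim\nu_kA\sin(k\pi/p)/p$. So there are $p-1$ oscillations, whose amplitudes have order $n^{1/2-r/4p}$ unless the corresponding $\alpha_{k-1}$ vanishes.

\subsection{The bi-lattice}
In \cite{SVA} the lattices $\mathbb N$ and $\mathbb N+1-\beta$ carry the weights $w$ and $tw$, where $0<\beta<2$, $\beta\ne1$ and $t>0$. Thus $p=2$, there is one resonance, and
\begin{equation}\label{binu}
\alpha_0=\frac{1+te^{2\pi i\beta}}{1+t},\qquad\nu=\frac1\pi\log\frac{1+t}{2\sqrt t\,|\sin\pi\beta|}.
\end{equation}
We have $\nu=0$ only if $t=1$ and $\beta\in\{\frac12,\frac32\}$. The phase is
\begin{equation}\label{bitheta}
\Theta=2\tilde n\eta_1+2rA\sin\eta_1-2\pi h+\nu\log\Lambda_1+\arg\alpha_0-\arg\Gamma(1+i\nu)+\frac\pi4 .
\end{equation}

\begin{theorem}
Consider the generalized Meixner weight
\[ w(x)=\frac{\Gamma(\gamma+x)\,a^x}{\Gamma(\beta+x)\Gamma(x+1)},\qquad a>0,\quad\gamma>\max(0,\beta-1), \]
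on this bi-lattice. Let $\nu$ and $\Theta$ be given by \eqref{binu} and \eqref{bitheta}, with $r=1$ and $h=(2\beta+2\gamma-1)/6$. Then
\begin{align*}
a_n&=a^{1/4}(n/2)^{3/4}+\sqrt{\nu/2}\;a^{1/8}(n/2)^{3/8}\cos\Theta+\mathcal O(n^{1/4}),\\
b_n&=\frac n2+\frac32\sqrt{\frac{an}2}-\sqrt{2\nu}\;a^{1/8}(n/2)^{3/8}\sin\Theta+\mathcal O(n^{1/8}).
\end{align*}
In particular $a_n^2/n^{3/2}\to\sqrt{a/8}$ and $b_n/n\to1/2$.
\end{theorem}
\begin{proof}
Here $r=1$, $\lambda=\gamma-\beta-1$ and $\tau=1-\beta$, which gives the value of $h$. Equations \eqref{string} become $q^4M=a$ and $2M-\sqrt{aM}=\tilde n$. Hence $M=n/2+\frac12\sqrt{an/2}+\mathcal O(1)$, $A=a^{1/4}M^{3/4}$ and $B=M+\sqrt{aM}-h$. Moreover $\eta_1=\pi/2+\mathcal O(q)$ and $\mathcal A_1=\sqrt{\nu A/2}\,(1+\mathcal O(q))$, with $q\asymp n^{-1/4}$. Now apply Theorem \ref{thm:multi}.
\end{proof}

This proves the orders of growth conjectured in \cite{SVA}. The two ratios in fact converge, and their oscillating parts die out slowly. The parameter $t$ determines the initial value $b_0$ of the discrete Painlev\'e system in \cite{SVA}, so \eqref{binu}--\eqref{bitheta} are connection formulas between $n=0$ and $n=\infty$ for these solutions. The increments of $\Theta$ tend to $\pi$. The corrections therefore nearly alternate in sign, which explains why one band can look like two intervals.

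The other standard weights are covered as well. For the hypergeometric weights of \cite{FVA2} we have $r=0$ and $q=a^{1/4}$. Then $a_n/n\to q/(2-2q^2)$ and $b_n/n\to(1+q^2)/(2-2q^2)$, with oscillations of order $\sqrt n$ in $a_n$ and $b_n$ when $\nu\ne0$. For the generalized Charlier weight $r=2$ and $A^2=n\sqrt a/2$, which is the main term predicted in \cite{SVA}. The oscillation in $a_n^2$ then has amplitude of order $n^{3/4}$ when $\nu\neq0$, and so is not bounded as was expected there.

\section{Concluding remarks}
In Section 3 the periodic measure enters the results only through $\alpha_0,\ldots,\alpha_{K-1}$, and hence only through its first $K$ Fourier coefficients. A union of lattices and a smooth density which share these coefficients give the same asymptotics. In Theorem \ref{thm:hankel} a pair of resonances contributes the same Barnes factor as a jump of the weight does in the Fisher--Hartwig formula \cite{Charlier}, although $w$ is analytic and $\omega$ may be smooth.

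Some cases are not covered by our proofs. We have assumed one band and simple resonances. For several bands we expect the same local solutions, with $N$ built from theta functions. When a maximum of $\rho$ is close to an integer, two resonances merge, and we conjecture that the transition is described by the Ablowitz--Segur solutions of Painlev\'e II. As formal evidence, let $\eta_1\to\pi/2$ in \eqref{gue} and put $y^{3/2}=n(\pi-2\eta_1)^3/4$. The right side becomes
\[ e^{-4\nu y^{3/2}/3}(8y^{3/2})^{\nu^2}|G(1+i\nu)|^2, \]
which is the tail, constant included, of the thinned Airy determinant \cite{BB}. Finally, if $r\ge2p$ in \eqref{weight}, then the band no longer contains many periods, and a different analysis is needed.

\end{document}
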